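\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\reals}{\mathbf{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\gap}{\mathsf{Gap}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\tr}{\mathrm{trace}}

\title{Minimax Rates for Policy Learning from Plackett-Luce Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately a policy can be learned from $T$ rounds of preference feedback. In each round the learner sees a random context, offers at most $K$ actions, and observes a Plackett-Luce ranking of them. Rewards are linear in $d$ features. For this problem, Lee, Yi and Oh proved an upper bound on the suboptimality gap that is at best of order $d/\sqrt{KT}$, and a lower bound of order $d/(K\sqrt{T})$.

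We determine the minimax rate up to absolute constants, for all $T$ above a polynomial threshold. For large action sets it is $\sqrt{d/T}+d/\sqrt{KT}$. More generally, with $N$ actions and only the top $m$ positions of each ranking observed, it is $\sqrt{(d/T)(1+\min\{d,\log N\}/m)}$. The leading term of our upper bound has no logarithmic factor in $T$ and does not depend on the norm of the reward parameter. The remainder is polynomial in this norm.

Thus, for large action sets, longer rankings reduce the number of rounds in proportion to their length until the length reaches the dimension, and give only a constant-factor gain after that. We show that this saturation disappears if an action may be offered several times in one round.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the problem of learning which action to take in each context when rewards are never observed, and the only available feedback is an ordering of several actions. A basic example is the alignment of a language model. There, a context is a prompt, an action is a response, and an annotator orders a few responses to the same prompt. Search and recommendation systems collect similar data. In these applications the designer decides how many alternatives to show, and would like to know what is gained by showing more than two.

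We use the standard model of this setting. The reward of an action is the inner product of a known feature vector in $\reals^d$ and an unknown parameter of norm at most $B$. Contexts are independent samples from an unknown distribution. In each of $T$ rounds the learner offers a set of at most $K$ actions and observes a Plackett-Luce ranking of this set. At the end it outputs a policy, which is judged by its \emph{suboptimality gap}: the expected reward that it loses on a new context.

\citet{LYO25} gave an algorithm for this problem whose gap has leading term $(d/T)\sqrt{\sum_{t}1/|S_t|}$, up to logarithmic factors, where $S_t$ is the set that the algorithm selects in round $t$. Depending on the sizes of these sets, the bound lies between $d/\sqrt{KT}$ and $d/\sqrt{T}$. They also proved a lower bound of order $d/(K\sqrt{T})$. This leaves open how the minimax gap depends on $K$. A ranking of $K$ actions determines $\binom{K}{2}$ pair comparisons, and the known bounds do not say whether it is worth about $K^2$ independent comparisons, about $K$, or fewer.

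Our contributions are the following.

We show that with $N$ actions, and with the top $m$ positions of each ranking observed, the minimax gap is
\begin{equation}
\Theta\left(\sqrt{\frac{d}{T}\left(1+\frac{\min\{d,\log N\}}{m}\right)}\right)
\label{eq:rate}
\end{equation}
once $T$ exceeds a polynomial in $d$ and $B$ (Corollary~\ref{cor:rate}). The implied constants are absolute. For full rankings and $N\geq 2^d$ the rate is $\sqrt{d/T}+d/\sqrt{KT}$. Hence, in the worst case, a ranking is worth about $\min\{K,d\}$ pair comparisons.

The upper bound (Theorem~\ref{thm:upper}) is attained by an algorithm that offers the actions of a maximum-weight matching and keeps only the outcomes of the matched pairs. The bound holds for every $T$, with a remainder of order $B^2d^5/T$ up to logarithmic factors. No term is exponential in $B$.

The lower bound (Theorem~\ref{thm:lower}) holds for all adaptive algorithms. For full rankings and $N\geq 2^d$ it improves the earlier one by a factor of order $\max\{\sqrt{K},K/\sqrt{d}\}$. In particular, no algorithm can guarantee a gap of order $d/\sqrt{KT}$ when $K$ is much larger than $d$.

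We also consider the variant in which a comparison set may contain several copies of an action. The term $\sqrt{d/T}$ then disappears from the minimax rate (Theorem~\ref{thm:repeat}).

\subsection{Related Work}

The ranking model is due to \citet{L59} and \citet{P75}. Its representation by utilities with double-exponential noise is discussed by \citet{Y77}. For estimation of item strengths without features, \citet{HOX14} obtained minimax bounds and analyzed the breaking of a ranking into disjoint pairs, whose outcomes are independent. We use this form of rank breaking. \citet{HOX14} and \citet{VY17} bound estimation error by the ratio of the gradient of a log-likelihood to its curvature. Our Lemma~\ref{lem:key} is a second-order version of that argument. It relies on the self-concordance of the logistic loss, introduced by \citet{B10}, and on a small-leverage condition of the kind used by \citet{JJMN21}.

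The value of larger comparison sets has been studied in several adaptive settings. For finding a best item without features, \citet{SG19} showed that observing only the winner gives no gain over pair comparisons, while observing the top $m$ positions divides the sample complexity by $m$. \citet{S21} proved a similar negative result for winner feedback in contextual regret minimization. Linear rewards with rankings were studied by \citet{ZJJ23} for offline data and by \citet{M24} through optimal design. \citet{D24} studied active learning of a policy from pair comparisons. The closest work to ours is \citet{LYO25}, described above.

The slope of the logistic function can be exponentially small in $B$. Following \citet{F20}, many analyses move the inverse of this slope to a lower-order term. \citet{C25} avoided exponential dependence on the reward scale for learning from pair comparisons. Our first stage serves the same purpose by a different method. It combines the tempered posterior inequality of \citet{Z06} with properties of log-concave distributions from \citet{LV07}.

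Our second stage selects comparisons without looking at their outcomes. Such designs for random contexts were developed for numerical rewards by \citet{RYZ21} and \citet{ZDLB21}. We analyze ours by the usual log-determinant potential, as in \citet{APS11}. We apply it to a discounted design matrix, a device used for non-stationary problems by \citet{RVC19}. Here the discounting serves to remove a logarithmic factor.

What distinguishes our work is that the upper and lower bounds match in $d$, $N$, $m$ and $T$ together. The step that identifies the dependence on $m$ is Lemma~\ref{lem:width}, which bounds the expected maximum of the estimation error over a set of actions by the weight of a matching in this set.

\subsection{Organization of the Paper}

Section~\ref{sec:defs} defines the problem and states two general lemmas. Section~\ref{sec:main} presents the algorithm and the upper and lower bounds. Section~\ref{sec:repeat} treats repeated actions. Section~\ref{sec:disc} compares different kinds of feedback, and Section~\ref{sec:conc} concludes. Standard facts and the proofs of the lemmas are in the Appendix.

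\section{Problem Formulation and Notation}
\label{sec:defs}

Fix integers $d\geq 1$, $T\geq 2$ and $1\leq m<K\leq N$, and a real number $B\geq 1$. An \emph{instance} consists of a distribution $\rho$ on a space of contexts, feature vectors $\phi(x,a)\in\reals^d$ with $\|\phi(x,a)\|_2\leq 1$ for all contexts $x$ and actions $a\in\{1,\ldots,N\}$, and a parameter $\theta^\star$ in the ball $\Theta=\{\theta\in\reals^d:\|\theta\|_2\leq B\}$. The reward of action $a$ in context $x$ is $u(x,a)=\phi(x,a)^\top\theta^\star$. The learner knows $\phi$, $B$ and $T$, but not $\rho$ or $\theta^\star$.

\paragraph{Feedback} In round $t$ the learner observes a context $x_t\sim\rho$, independent of the past. It then selects a \emph{comparison set} $S_t$ of at least $2$ and at most $K$ actions. Each $a\in S_t$ has a latent utility $u(x_t,a)+G_{t,a}$, where the $G_{t,a}$ are independent with distribution function $\exp(-e^{-g})$. The learner observes the \emph{top-$m$ list}, which consists of the $\min\{m,|S_t|\}$ actions of largest utility, in order. Equivalently, the list is formed by successive choices without replacement, with probabilities proportional to $e^{u(x_t,a)}$. The case $m=1$ is winner feedback. The case $m=K-1$ is full ranking feedback, the setting of \citet{LYO25}.

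\paragraph{Accuracy} After $T$ rounds the learner outputs a policy $\widehat\pi$, which maps contexts to actions. Its suboptimality gap is
$$
\gap(\widehat\pi)=\int\Big(\max_a u(x,a)-u(x,\widehat\pi(x))\Big)\rho(dx).
$$
The integrand is at most $2B$. The \emph{minimax gap} $R$ is the infimum, over all adaptive and possibly randomized algorithms, of the supremum of $\E[\gap(\widehat\pi)]$ over all instances.

\paragraph{Notation} Let $\sigma(s)=1/(1+e^{-s})$, and define
\begin{equation}
p=\min\{d,\lfloor\log_2N\rfloor\},\qquad L=1+d\log(BT),\qquad \zeta=\frac{1}{50L},\qquad \kappa=\sigma'(4).
\label{eq:constants}
\end{equation}
We have $L\geq 1+d\log 2$, $L\geq\log T$ and $\kappa>1/57$. For a positive definite matrix $M$, let $\|z\|_M=\sqrt{z^\top Mz}$. The letter $C$ denotes an absolute constant whose value may change from line to line. Ties are broken by a fixed order.

\subsection{Rank Breaking by Matchings}

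A \emph{matching} is a collection of disjoint pairs of actions. Suppose that the comparison set is the union of a matching with at most $(m+1)/2$ pairs. The top-$m$ list then determines the whole ranking. For a matched pair $(a,b)$, let $z=\phi(x,a)-\phi(x,b)$ be its \emph{difference vector}, and let its \emph{outcome} $y\in\{0,1\}$ indicate that $a$ is ranked above $b$. Under parameter $\theta$, the outcome has distribution
$$
P_\theta(1\mid z)=\sigma(z^\top\theta),\qquad P_\theta(0\mid z)=\sigma(-z^\top\theta).
$$
Outcomes of different matched pairs are independent, because they depend on disjoint sets of noise variables.

Given difference vectors $z_i$ with outcomes $y_i$, a vector $\bar\theta$ and a positive definite matrix $V_0$, we estimate $\theta^\star$ by the minimizer $\widehat\theta$ over $\reals^d$ of the strongly convex function
\begin{equation}
F(\theta)=-\sum_i\log P_\theta(y_i\mid z_i)+\frac12\|\theta-\bar\theta\|_{V_0}^2.
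\label{eq:F}
\end{equation}

\subsection{Two Key Lemmas}

The first lemma says that the estimation error is nearly linear in the outcomes if no single comparison has large leverage.

\begin{lemma}
\label{lem:key}
Let $H=\nabla^2F(\theta^\star)$, $g=\nabla F(\theta^\star)$ and $\gamma=\|g\|_{H^{-1}}$. Suppose that $\|z_i\|_{H^{-1}}\leq\zeta$ for all $i$ and that $\gamma\leq1/(4\zeta)$. Then
$$
\|\widehat\theta-\theta^\star+H^{-1}g\|_H\leq4\zeta\gamma^2.
$$
\end{lemma}

The second lemma controls the linear term over a set of actions. We call a random vector $W\in\reals^d$ \emph{sub-Gaussian} if $\E[e^{v^\top W}]\leq e^{\|v\|_2^2/2}$ for all $v\in\reals^d$.

\begin{lemma}
\label{lem:width}
Let $(v_a)$ be a nonempty family of at most $N$ vectors in $\reals^d$, and let $r\geq1$ be an integer. Let $U$ be the largest value of $\sum_{(a,b)}\|v_a-v_b\|_2^2$ over matchings with at most $r$ pairs. Then, for every sub-Gaussian vector $W$,
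$$
\E\Big[\max_{a,b}\,(v_a-v_b)^\top W\Big]\leq6\sqrt{U}\left(1+\sqrt{\frac{p}{r}}\right).
$$
\end{lemma}

The proofs are in Appendices~\ref{app:key} and~\ref{app:width}. To use these lemmas, an algorithm has two tasks:
\begin{itemize}
\item[{\bf S1}] restrict each context to a set of candidate actions whose comparisons have small leverage and outcome probabilities bounded away from $0$ and $1$;
\item[{\bf S2}] choose comparisons so that, for a typical context, every matching of at most $r$ pairs of candidates has weight $O(d/T)$ in the norm $\|\cdot\|_{H^{-1}}$.
\end{itemize}

\section{The Minimax Gap}
\label{sec:main}

We first describe the algorithm. We then bound its gap, and finally show that the bound cannot be improved.

\subsection{The Algorithm}
\label{sec:alg}

The algorithm has two stages of $n$ rounds each. Its parameters are
\begin{equation}
n=\lfloor T/2\rfloor,\qquad r=\min\left\{\left\lfloor\frac{m+1}{2}\right\rfloor,d\right\},\qquad\lambda=\log(rT),\qquad\eta=\frac{\lambda}{n}.
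\label{eq:params}
\end{equation}
If $\eta>1/2$, it outputs an arbitrary policy. Assume from now on that $\eta\leq1/2$.

\paragraph{Levels and test pairs} Let $\nu$ be a distribution on $\Theta$ that has a density, with mean $\bar\theta$ and covariance matrix $\Gamma$. For a context $x$, let $\mu_a=\phi(x,a)^\top\bar\theta$ and let $\hat a$ maximize $\mu_a$. Divide the actions into \emph{levels}
$$
D_j=\{a:j\leq\mu_{\hat a}-\mu_a<j+1\},\qquad j=0,1,\ldots,\lfloor2B\rfloor,
$$
and let $a_j$ be the first action of $D_j$ if this level is nonempty. Define
$$
s(x)=\max\big\{\|\phi(x,a)-\phi(x,b)\|_\Gamma:\ |\mu_a-\mu_b|\leq3\big\},
$$
where $a=b$ is allowed. The \emph{test pairs} of $(\nu,x)$ are a pair attaining this maximum, if $s(x)>0$, and the pairs $(\hat a,a_j)$ for all nonempty levels with $j\geq3$. There are at most $2B$ test pairs.

\paragraph{Stage 1: finding candidates} Let $\nu_1$ be uniform on $\Theta$. In round $t=1,\ldots,n$, offer a uniformly random test pair of $(\nu_t,x_t)$, or the pair $(1,2)$ if there is none. Let $z_t$ be its difference vector and $y_t$ its outcome, and set
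$$
\nu_{t+1}(d\theta)\ \propto\ \sqrt{P_\theta(y_t\mid z_t)}\ \nu_t(d\theta).
$$
At the end of the stage, draw $\tau$ uniformly from $\{1,\ldots,n\}$. From then on, $\bar\theta$, $\Gamma$, $\hat a$, $D_j$ and $s(x)$ refer to $\nu_\tau$. Define
$$
V_0=\frac{1}{(6L)^2}\Gamma^{-1},\qquad
\calC(x)=\begin{cases}D_0\cup D_1\cup D_2,&\hbox{if }6L\,s(x)\leq\zeta,\\ \{\hat a\},&\hbox{otherwise.}\end{cases}
$$
By construction,
\begin{equation}
\|\phi(x,a)-\phi(x,b)\|_{V_0^{-1}}\leq\zeta\quad\hbox{for all }x\hbox{ and all }a,b\in\calC(x).
\label{eq:leverage}
\end{equation}

\paragraph{Stage 2: comparing candidates} For a positive definite matrix $M$, define
\begin{equation}
U(x,M)=\max\sum_{(a,b)}\|\phi(x,a)-\phi(x,b)\|_{M^{-1}}^2,
\label{eq:U}
\end{equation}
where the maximum is over matchings in $\calC(x)$ with at most $r$ pairs. Number the rounds of this stage again by $t=1,\ldots,n$, and let $M_1=V_0/\lambda$. In round $t$, offer the union of a matching that attains $U(x_t,M_t)$, and record the outcomes of the matched pairs. If the matching is empty, offer any pair and discard the outcome. Let $A_t$ be the sum of $zz^\top$ over the difference vectors $z$ of the matching, and set
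\begin{equation}
M_{t+1}=(1-\eta)M_t+\eta M_1+A_t.
\label{eq:M}
\end{equation}

\paragraph{Output} Let $\widehat\theta$ minimize (\ref{eq:F}) for the comparisons recorded in Stage~2. The policy $\widehat\pi(x)$ selects an action that maximizes $\phi(x,a)^\top\widehat\theta$ over $a\in\calC(x)$.

\subsection{Upper Bound}

\begin{theorem}
\label{thm:upper}
For every instance, the algorithm satisfies
$$
\E[\gap(\widehat\pi)]\leq C\sqrt{\frac{d}{T}\left(1+\frac{p}{m}\right)}+C\,\frac{B^2L^5}{T}.
$$
\end{theorem}

We make three remarks before giving the proof.

First, the norm bound $B$ appears only in the second term, and this term does not depend on $N$, $K$ or $m$.

Second, no assumption is made on the context distribution. In particular, the features need not have a well-conditioned covariance matrix.

Third, the algorithm never offers more than $2d$ actions, and of the $\binom{2r}{2}$ pair comparisons in a ranking of $2r$ actions it uses only $r$. By Theorem~\ref{thm:lower} below, neither restriction costs more than a constant factor in the minimax rate.

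\paragraph{Proof of Theorem~\ref{thm:upper}} Throughout the proof, $x\sim\rho$ is a new context, independent of everything else. The following two lemmas accomplish {\bf S1} and {\bf S2}. They are proved in Appendices~\ref{app:stage1} and~\ref{app:stage2}.

\begin{lemma}
\label{lem:stage1}
There is an event $\calE$, determined by Stage~1, such that $\Pr[\calE]\geq1-1/T$ and the following hold.
\begin{itemize}
\item[(i)] On $\calE$, we have $\|\theta^\star-\bar\theta\|_{V_0}\leq1$.
\item[(ii)] The probability that $\calE$ holds and $\calC(x)$ contains no optimal action for $x$ is at most $CBL^5/n$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{lem:stage2}
Let $V=V_0+\sum_{t=1}^nA_t$. There is an event $\calE'$, determined by Stage~1, the contexts of Stage~2 and $x$, such that
$$
\Pr[\calE']\geq1-\frac{16d\lambda}{n}\qquad\hbox{and}\qquad\E[U(x,V)\Ind_{\calE'}]\leq\frac{32d}{n}.
$$
\end{lemma}

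Condition on Stage~1, on the contexts of Stage~2 and on $x$, and assume that $\calE$ holds. Stage~2 does not use its own outcomes to select matchings. Hence the recorded vectors $z_i$ are now fixed, and the outcomes $y_i$ are independent with means $\sigma(z_i^\top\theta^\star)$.

We begin with the Hessian $H=V_0+\sum_i\sigma'(z_i^\top\theta^\star)z_iz_i^\top$. By the definition of the candidates, $|z_i^\top\bar\theta|\leq3$. By (\ref{eq:leverage}) and Lemma~\ref{lem:stage1}(i), $|z_i^\top(\theta^\star-\bar\theta)|\leq\zeta$. Thus $|z_i^\top\theta^\star|\leq4$, and
\begin{equation}
H\succeq\kappa V,\qquad H\succeq V_0,\qquad\|z_i\|_{H^{-1}}\leq\zeta.
\label{eq:H}
\end{equation}

The gradient is $g=\xi+V_0(\theta^\star-\bar\theta)$, where $\xi=\sum_i(\sigma(z_i^\top\theta^\star)-y_i)z_i$. Since $H\succeq V_0$, we have $\|V_0(\theta^\star-\bar\theta)\|_{H^{-1}}\leq1$. The vector $\xi$ has mean zero and covariance $H-V_0$, so $\gamma=\|g\|_{H^{-1}}$ satisfies
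\begin{equation}
4\zeta\,\E[\gamma^2]\leq4\zeta(d+1)\leq1.
\label{eq:gamma}
\end{equation}
By Hoeffding's lemma and (\ref{eq:H}), for every $v\in\reals^d$,
$$
\log\E[e^{v^\top\xi}]\leq\frac18\sum_i(v^\top z_i)^2\leq\frac{1}{8\kappa}\|v\|_H^2.
$$
Therefore $W=-2\sqrt{\kappa}\,H^{-1/2}\xi$ is sub-Gaussian. By Lemma~\ref{lem:subg} in the Appendix, $\Pr[\|W\|_2^2>8L]\leq2^{d/2}e^{-2L}\leq1/T$. If $\|W\|_2^2\leq8L$, then $\gamma\leq1+\sqrt{2L/\kappa}\leq12L$. Hence the event $\calE''=\{\gamma\leq1/(4\zeta)\}$ has conditional probability at least $1-1/T$. On this event, Lemma~\ref{lem:key} gives
\begin{equation}
\widehat\theta-\theta^\star=-H^{-1}\xi+w,\qquad\hbox{with }\|w\|_H\leq1+4\zeta\gamma^2.
\label{eq:expansion}
\end{equation}

Let $\ell(x)=\max_{a\in\calC(x)}u(x,a)-u(x,\widehat\pi(x))$. Since $\widehat\pi(x)$ maximizes the estimated reward over $\calC(x)$,
$$
\ell(x)\leq\max_{a,b\in\calC(x)}(\phi(x,a)-\phi(x,b))^\top(\widehat\theta-\theta^\star).
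$$
Write $v_a=H^{-1/2}\phi(x,a)$. By (\ref{eq:expansion}), on $\calE''$,
\begin{equation}
\ell(x)\leq\frac{1}{2\sqrt\kappa}\max_{a,b\in\calC(x)}(v_a-v_b)^\top W+(1+4\zeta\gamma^2)\max_{a,b\in\calC(x)}\|v_a-v_b\|_2.
\label{eq:loss}
\end{equation}
The second maximum is at most $\sqrt{U(x,H)}$, and $U(x,H)\leq U(x,V)/\kappa$ by (\ref{eq:H}). Lemma~\ref{lem:width} and (\ref{eq:gamma}) now show that the conditional expectation of $\ell(x)\Ind_{\calE''}$ is at most $C\sqrt{U(x,V)(1+p/r)}$. Removing the conditioning, and using Jensen's inequality and Lemma~\ref{lem:stage2}, we obtain
$$
\E[\ell(x)\Ind_{\calE\cap\calE'\cap\calE''}]\leq C\sqrt{\frac dn\left(1+\frac pr\right)}.
$$

The reward lost by $\widehat\pi$ at $x$ equals $\ell(x)$ if $\calC(x)$ contains an optimal action, and it is never more than $2B$. Adding the probabilities of the exceptional events and using $n\geq T/3$, we get
\begin{equation}
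\E[\gap(\widehat\pi)]\leq C\sqrt{\frac dT\left(1+\frac pr\right)}+C\,\frac{B^2L^5+Bd\lambda}{T}.
\label{eq:final}
\end{equation}
This also holds if $\eta>1/2$, because then $\lambda/T>1/6$. Finally, $r\geq\min\{m/2,d\}$ implies $p/r\leq1+2p/m$, and $r\leq d$ implies $d\lambda\leq CL^2$. The theorem follows.\hfill$\square$

\subsection{Lower Bound}

\begin{theorem}
\label{thm:lower}
If $T\geq d^2$, then
$$
R\geq\max\left\{\frac{1}{16}\sqrt{\frac dT},\ \frac18\sqrt{\frac{dp}{mT}}\right\}.
$$
This holds even if the learner knows $\rho$.
\end{theorem}

The two theorems together determine the minimax gap.

\begin{corollary}
\label{cor:rate}
If $T\geq B^4L^{10}/d$, then
$$
\frac{1}{23}\sqrt{\frac dT\left(1+\frac pm\right)}\ \leq\ R\ \leq\ C\sqrt{\frac dT\left(1+\frac pm\right)}.
$$
\end{corollary}

Indeed, the condition implies both $T\geq d^2$ and $B^2L^5/T\leq\sqrt{d/T}$.

\paragraph{Proof of Theorem~\ref{thm:lower}} We use Assouad's method; see \citet{T09}. The proof needs two bounds on the information in a top-$m$ list, which are established in Appendix~\ref{app:kl}.

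\begin{lemma}
\label{lem:kl}
Let $Q$ and $Q'$ be the distributions of the top-$m$ list of a comparison set under rewards $(u_a)$ and $(u_a+v_a)$, respectively.
\begin{itemize}
\item[(i)] If $v_a=0$ for all $a\neq b$ and $|v_b|\leq1$, then $\mathrm{KL}(Q\|Q')\leq v_b^2$.
\item[(ii)] If all $v_a$ lie in an interval of length $h$, then $\mathrm{KL}(Q\|Q')\leq mh^2/8$.
\end{itemize}
\end{lemma}

In both constructions below, the nonzero coordinates of $\theta^\star$ are independent and uniform on $\{-\delta,\delta\}$. Consider two parameters that differ in the sign of one coordinate. By the chain rule, the divergence between the corresponding distributions of the whole interaction is the sum over rounds of the expected divergences between the distributions of the observed list. We will choose $\delta$ so that this sum is at most $1/4$. By Pinsker's inequality, the total variation distance is then less than $1/2$. Consequently, any guess of the sign of this coordinate is wrong with probability at least $1/4$.

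For the first bound, let $\rho$ be uniform on $\{1,\ldots,d\}$. In context $j$, let action $1$ have the $j$-th standard basis vector as its feature vector, and let all other actions have the zero vector. Let $\theta^\star\in\{-\delta,\delta\}^d$, where $\delta=\frac14\sqrt{d/T}$. Since $T\geq d^2$, we have $\delta\leq1/4$ and $\|\theta^\star\|_2\leq1$. Changing the sign of $\theta_j^\star$ changes one reward by $2\delta$, and only in context $j$. By Lemma~\ref{lem:kl}(i), the total divergence is at most $4\delta^2T/d=1/4$. Regard $\widehat\pi(j)=1$ as the guess that $\theta_j^\star>0$, and any other action as the opposite guess. A wrong guess loses reward $\delta$ in context $j$. Hence the average gap is at least $\delta/4=\frac1{16}\sqrt{d/T}$.

For the second bound, let $q=\lfloor d/p\rfloor$, so that $d/2\leq pq\leq d$. Divide the first $pq$ coordinates into $q$ blocks of size $p$, and let $\rho$ be uniform on $\{1,\ldots,q\}$. Since $N\geq2^p$, we can label the actions by vectors in $\{-1,1\}^p$ so that every label is used. In context $j$, the feature vector of an action equals its label divided by $\sqrt p$ on block $j$, and is zero elsewhere. Let the first $pq$ coordinates of $\theta^\star$ be $\pm\delta$, where $\delta^2=pq/(8mT)$, and let the others be zero. Again $\|\theta^\star\|_2\leq1$.

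Changing one sign affects only one context, in which each reward changes by $\pm2\delta/\sqrt p$. By Lemma~\ref{lem:kl}(ii), the total divergence is at most
$$
\frac Tq\cdot\frac m8\cdot\frac{16\delta^2}{p}=\frac14.
$$
Regard the label of $\widehat\pi(j)$ as a guess of the signs in block $j$. Each wrong sign loses reward $2\delta/\sqrt p$ in context $j$. Hence the average gap is at least
$$
\frac1q\cdot pq\cdot\frac14\cdot\frac{2\delta}{\sqrt p}=\frac12\sqrt{\frac{p^2q}{8mT}}\geq\frac18\sqrt{\frac{dp}{mT}}.
$$
This completes the proof.\hfill$\square$

\section{Comparison Sets with Repeated Actions}
\label{sec:repeat}

In the first construction of Theorem~\ref{thm:lower}, each context has one informative action, and this action can be offered only once per round. We now remove this restriction. A comparison set may be any list of at least $2$ and at most $K$ actions, with repetitions allowed, and each entry has its own independent noise variable. Here $K$ may exceed $N$. Let $R_{\mathrm{rep}}$ be the minimax gap in this model.

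\begin{theorem}
\label{thm:repeat}
If $T\geq d^2$, then
$$
\frac18\sqrt{\frac{dp}{mT}}\ \leq\ R_{\mathrm{rep}}\ \leq\ C\sqrt{\frac{dp}{mT}}+C\,\frac{B^2L^5+Bd\log(KT)}{T}.
$$
\end{theorem}

The proof is given in Appendix~\ref{app:repeat}.

\section{Discussion of Results}
\label{sec:disc}

Table~\ref{tab:rates} lists the minimax rates for large action sets and large $T$.

\begin{table}[h]
\caption{Order of the minimax gap for $N\geq2^d$ and large $T$.}
\label{tab:rates}
\begin{center}
\begin{tabular}{l|cc}
Feedback & Distinct actions & Repeated actions\\\hline
Pair comparison & $d/\sqrt T$ & $d/\sqrt T$\\
Winner out of $K$ & $d/\sqrt T$ & $d/\sqrt T$\\
Top $m$ out of $K$ & $d/\sqrt{\min\{m,d\}\,T}$ & $d/\sqrt{mT}$\\
Full ranking of $K$ & $d/\sqrt{\min\{K,d\}\,T}$ & $d/\sqrt{KT}$
\end{tabular}
\end{center}
\end{table}

The rates depend on the number of observed positions and not otherwise on the size of the comparison set. For a small target gap $\epsilon$, the required number of rounds is of order
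$$
\frac{d}{\epsilon^2}+\frac{dp}{m\epsilon^2}.
$$
The first term is the cost of estimating, in each context, the rewards of a few actions whose features differ from those of all others. A ranking gives only one noisy observation of each such action, however long it is. The second term is the cost of selecting the best among many actions, and this work can be spread over $m$ positions. The two terms balance when $m$ is of order $\min\{d,\log N\}$. For example, if $N$ is polynomial in $d$, then rankings of length $O(\log d)$ already attain the minimax rate of ranking all $N$ actions.

These statements concern the worst case. On a particular instance, longer rankings can give larger gains.

\section{Conclusion}
\label{sec:conc}

We determined the minimax suboptimality gap for learning a policy with linear rewards from Plackett-Luce rankings, up to absolute constants and for all horizons above a polynomial threshold. Breaking each ranking into disjoint pairs is sufficient for the optimal rate, provided that the pairs form a suitably weighted maximum matching.

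We did not optimize the remainder in Theorem~\ref{thm:upper}, and our bounds need not match below the threshold in Corollary~\ref{cor:rate}. We also did not analyze running time; Stage~1 is stated in terms of exact means and covariances of log-concave distributions.

\appendix

\section{Background Material}
\label{app:back}

\paragraph{Log-Concave Distributions} A nonzero linear function of a random vector with a log-concave density again has a log-concave density. The following facts are from Section~5 of \citet{LV07}.

\begin{lemma}
\label{lem:logconcave}
Let $Y$ be a real random variable with a log-concave density, mean $\mu$ and standard deviation $s$. Then:
\begin{itemize}
\item[(i)] $\Pr[Y\geq\mu]\geq1/e$ and $\Pr[Y\leq\mu]\geq1/e$;
\item[(ii)] the density of $Y$ is at most $1/s$;
\item[(iii)] $\Pr[|Y-\mu|\geq ts]\leq e^{1-t}$ for all $t\geq0$.
\end{itemize}
\end{lemma}

\paragraph{Sub-Gaussian Vectors} Hoeffding's lemma states that if $Y$ takes values in an interval of length $h$, then $\log\E[e^{Y-\E[Y]}]\leq h^2/8$. We also use the following standard bounds.

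\begin{lemma}
\label{lem:subg}
Let $W\in\reals^d$ be sub-Gaussian. Then $\E[(v^\top W)^4]\leq16\|v\|_2^4$ for all $v$, and $\E[e^{\|W\|_2^2/4}]\leq2^{d/2}$. Moreover, for any family of at most $N$ vectors $v_a$ of norm at most $1$,
$$
\E\Big[\max_a|v_a^\top W|\Big]\leq\min\big\{\sqrt{2\log(2N)},\sqrt d\big\}\leq3\sqrt p.
$$
\end{lemma}

\begin{proof}
The first claim follows by integrating the Chernoff bound $\Pr[|v^\top W|>t]\leq2e^{-t^2/(2\|v\|_2^2)}$. For the second, let $G$ be an independent standard Gaussian vector. Then
$$
\E[e^{\|W\|_2^2/4}]=\E[e^{G^\top W/\sqrt2}]\leq\E[e^{\|G\|_2^2/4}]=2^{d/2}.
$$
For the third, Jensen's inequality bounds the expected maximum by $\log(2N)/t+t/2$ for every $t>0$, and we take $t=\sqrt{2\log(2N)}$. The maximum is also at most $\|W\|_2$, and $\E[\|W\|_2^2]\leq d$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}
\label{app:key}

If $\gamma=0$, then $\widehat\theta=\theta^\star$ and there is nothing to prove. Assume $\gamma>0$. Let $\Delta$ satisfy $\|\Delta\|_H\leq2\gamma$, and put $\delta=\zeta\|\Delta\|_H\leq1/2$. Then $|z_i^\top\Delta|\leq\delta$ for all $i$. Since $|\sigma''|\leq\sigma'$, the function $\log\sigma'$ is $1$-Lipschitz. Therefore
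$$
e^{-t\delta}H\preceq\nabla^2F(\theta^\star+t\Delta)\preceq e^{t\delta}H,\qquad0\leq t\leq1.
$$
Integrating over $t$, we obtain
\begin{equation}
\nabla F(\theta^\star+\Delta)=g+H_\Delta\Delta,\qquad\hbox{where }(1-\delta/2)H\preceq H_\Delta\preceq(1+\delta)H.
\label{eq:taylor}
\end{equation}
If $\|\Delta\|_H=2\gamma$, this gives $\Delta^\top\nabla F(\theta^\star+\Delta)\geq-2\gamma^2+3\gamma^2>0$. By convexity, $F$ is increasing along every ray from $\theta^\star$ beyond distance $2\gamma$. Hence $\|\widehat\theta-\theta^\star\|_H\leq2\gamma$.

Now apply (\ref{eq:taylor}) with $\Delta=\widehat\theta-\theta^\star$, for which $g=-H_\Delta\Delta$. We get
$$
\|\Delta+H^{-1}g\|_H=\|(H-H_\Delta)\Delta\|_{H^{-1}}\leq\delta\|\Delta\|_H\leq4\zeta\gamma^2.
$$

\section{Proof of Lemma~\ref{lem:width}}
\label{app:width}

We may assume that the family has at least two members. Build a matching greedily. In step $j$, select a pair of unselected members at the largest distance, and denote this distance by $h_j$. Stop after $r$ steps, or earlier if fewer than two members remain. Let $r'$ be the number of steps. We have $h_1\geq\cdots\geq h_{r'}$ and $\sum_jh_j^2\leq U$, so
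$$
h_j\leq\sqrt{U/j},\qquad j=1,\ldots,r'.
$$

Let $o$ be a member of the last selected pair, and let $Y_a=(v_a-v_o)^\top W$. At the start of every step, $o$ is still unselected. Hence both members selected in step $j$ are within distance $h_j$ of $v_o$, and every member that is never selected is within distance $h_{r'}$ of $v_o$.

Let $I$ consist of the selected members if $r'=r$, and of all members if $r'<r$. In the latter case at most one member is never selected. By Lemma~\ref{lem:subg},
$$
\E\Big[\max_{a\in I}|Y_a|\Big]\leq\Big(\sum_{a\in I}\E[Y_a^4]\Big)^{1/4}\leq\Big(16U^2\Big(1+2\sum_{j\geq1}\frac1{j^2}\Big)\Big)^{1/4}\leq3\sqrt U.
$$
If there are members outside $I$, then $r'=r$ and they are within distance $\sqrt{U/r}$ of $v_o$. By Lemma~\ref{lem:subg} again,
$$
\E\Big[\max_{a\notin I}|Y_a|\Big]\leq3\sqrt{Up/r}.
$$
The lemma follows, because $\max_{a,b}(v_a-v_b)^\top W\leq2\max_a|Y_a|$.

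\section{Proof of Lemma~\ref{lem:stage1}}
\label{app:stage1}

For $t=1,\ldots,n+1$, define
$$
\Lambda_t(\theta)=\prod_{i<t}\sqrt{\frac{P_\theta(y_i\mid z_i)}{P_{\theta^\star}(y_i\mid z_i)}},\qquad Z_t=\int\Lambda_t\,d\nu_1.
$$
Then $d\nu_t=(\Lambda_t/Z_t)\,d\nu_1$. Since $\sigma$ is log-concave and $\Theta$ is convex, every $\nu_t$ has a log-concave density. The proof has three steps.

\paragraph{Step 1: cumulative prediction error} We have $\|z_i\|_2\leq2$, and $\log\sigma$ is $1$-Lipschitz. Hence $\log\Lambda_t$ is $n$-Lipschitz. Fix $\theta_0\in\Theta$ and let $\alpha=1/(BT)$. The set $(1-\alpha)\theta_0+\alpha\Theta$ is contained in $\Theta$, has $\nu_1$-measure $\alpha^d$, and lies within distance $2/T\leq1/n$ of $\theta_0$. Thus $Z_t\geq e^{-1}\alpha^d\Lambda_t(\theta_0)$. Since $\Lambda_t(\theta^\star)=1$, it follows that
\begin{equation}
1\leq\max_{\theta\in\Theta}\Lambda_t(\theta)\leq e^LZ_t.
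\label{eq:Z}
\end{equation}

For a difference vector $z$, let
$$
e_t(z)=\int\big(\sigma(z^\top\theta)-\sigma(z^\top\theta^\star)\big)^2\nu_t(d\theta).
$$
For $a,b\in[0,1]$, the standard comparison of total variation and Hellinger distances gives $\sqrt{ab}+\sqrt{(1-a)(1-b)}\leq1-(a-b)^2/2$. Hence, conditional on the past and on $z_t$, the expectation of $Z_{t+1}/Z_t$ is at most $1-e_t(z_t)/2$. As $Z_1=1$, we conclude that $\E[Z_t]\leq1$ for all $t$. By Jensen's inequality, we also have $\E[\log Z_{n+1}]\leq-\frac12\sum_{t=1}^n\E[e_t(z_t)]$. Combining this with (\ref{eq:Z}),
\begin{equation}
\sum_{t=1}^n\E[e_t(z_t)]\leq2L.
\label{eq:cumulative}
\end{equation}

\paragraph{Step 2: proof of (i)} Let $\calE=\{Z_\tau\leq T\}$. By Markov's inequality, $\Pr[\calE]\geq1-1/T$. Let $f$ be the density of $\nu_\tau$. On $\calE$, inequality (\ref{eq:Z}) gives $f(\theta^\star)\geq e^{-2L}\max f$. By log-concavity, for every $\theta\in\reals^d$,
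$$
f\left(\frac{\theta+\theta^\star}{2}\right)\geq\sqrt{f(\theta)f(\theta^\star)}\geq e^{-L}f(\theta).
$$
Fix $z\neq0$ such that $b=z^\top(\theta^\star-\bar\theta)\geq0$. The map $\theta\mapsto(\theta+\theta^\star)/2$ has Jacobian determinant $2^{-d}$. It maps the half-space $\{z^\top(\theta-\bar\theta)\geq0\}$ onto the half-space $\{z^\top(\theta-\bar\theta)\geq b/2\}$. By parts (i) and (iii) of Lemma~\ref{lem:logconcave},
$$
2^{-d}e^{-L-1}\leq\nu_\tau\big(z^\top(\theta-\bar\theta)\geq b/2\big)\leq\exp\left(1-\frac{b}{2\|z\|_\Gamma}\right).
$$
Therefore $b\leq2(2+L+d\log2)\|z\|_\Gamma\leq6L\|z\|_\Gamma$. Since this holds for all such $z$, we have $\|\theta^\star-\bar\theta\|_{\Gamma^{-1}}\leq6L$, which is (i).

\paragraph{Step 3: proof of (ii)} Call a context $x$ \emph{bad for} $\nu_t$ if, with the levels and $s(x)$ defined from $\nu_t$, at least one of the following holds:
\begin{itemize}
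\item[(a)] $6L\,s(x)>\zeta$;
\item[(b)] $u(x,\hat a)-u(x,a_j)\leq2$ for some nonempty level with $j\geq3$.
\end{itemize}

Suppose that $\calE$ holds and $x$ is not bad for $\nu_\tau$. Then $\calC(x)=D_0\cup D_1\cup D_2$. If $a\in D_j$ and $j\geq3$, then $|\mu_a-\mu_{a_j}|<1$, so that $\|\phi(x,a)-\phi(x,a_j)\|_{V_0^{-1}}\leq6L\,s(x)\leq\zeta$. By (i),
$$
u(x,a)\leq u(x,a_j)+1+\zeta<u(x,\hat a).
$$
Thus every optimal action belongs to $\calC(x)$. It remains to bound the probability that $x$ is bad for $\nu_\tau$.

Let $\epsilon=\zeta/(36L)$. We claim that if $x$ is bad for $\nu_t$, then some test pair of $(\nu_t,x)$ has a difference vector $z$ with
\begin{equation}
e_t(z)\geq\kappa^2\epsilon^2/5.
\label{eq:witness}
\end{equation}

In case (a), take the pair that attains $s(x)$. Under $\nu_t$, the variable $Y=z^\top\theta$ has a mean $\mu\in[-3,3]$ and a standard deviation $s(x)>6\epsilon$. By parts (i) and (ii) of Lemma~\ref{lem:logconcave}, each of the events $\{Y\geq\mu+\epsilon\}$ and $\{Y\leq\mu-\epsilon\}$ has probability at least $1/e-1/6>1/5$. Moreover, $\sigma(\mu+\epsilon)-\sigma(\mu-\epsilon)\geq2\kappa\epsilon$. Hence $|\sigma(Y)-\sigma(z^\top\theta^\star)|\geq\kappa\epsilon$ throughout at least one of the two events, which gives (\ref{eq:witness}).

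In case (b), take the pair $(\hat a,a_j)$. Then $z^\top\bar\theta\geq3$ and $z^\top\theta^\star\leq2$. By Lemma~\ref{lem:logconcave}(i), $e_t(z)\geq(\sigma(3)-\sigma(2))^2/e\geq\kappa^2/e$, which again gives (\ref{eq:witness}).

Each test pair is offered with probability at least $1/(2B)$. The context $x_t$ is independent of $\nu_t$, and $\tau$ is uniform and independent of the observations. By (\ref{eq:cumulative}) and (\ref{eq:witness}),
$$
\Pr[x\hbox{ is bad for }\nu_\tau]=\frac1n\sum_{t=1}^n\Pr[x_t\hbox{ is bad for }\nu_t]\leq\frac{10B}{\kappa^2\epsilon^2}\cdot\frac{2L}{n}\leq C\,\frac{BL^5}{n},
$$
where we used $\epsilon=1/(1800L^2)$. This proves (ii).

\section{Proof of Lemma~\ref{lem:stage2}}
\label{app:stage2}

The function $M\mapsto z^\top M^{-1}z$ on positive definite matrices is convex, nonincreasing in the positive semidefinite order, and homogeneous of degree $-1$. By (\ref{eq:U}), the same holds for $M\mapsto U(x,M)$.

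By induction from (\ref{eq:M}),
\begin{equation}
M_1\preceq M_t\preceq M_1+\sum_{i<t}A_i.
\label{eq:sandwich}
\end{equation}
Sum (\ref{eq:M}) over $t$, and use $n\eta M_1=V_0$ and $M_{n+1}\succeq M_1$. This gives
\begin{equation}
\eta\sum_{t=1}^nM_t=V-(M_{n+1}-M_1)\preceq V.
\label{eq:average}
\end{equation}

Let $U_t=U(x_t,M_t)=\tr(M_t^{-1}A_t)$. We have $M_{t+1}\succeq(1-\eta)(M_t+A_t)$ and $\det(M_t+A_t)\geq(1+U_t)\det M_t$. Since $\eta\leq1/2$, it follows that
$$
\log\det M_{t+1}-\log\det M_t\geq\log(1+U_t)-2d\eta.
$$
By (\ref{eq:leverage}), every recorded difference vector satisfies $zz^\top\preceq V_0=\lambda M_1$. Together with (\ref{eq:sandwich}) and $\lambda\leq n/2$, this yields $M_{n+1}\preceq(1+\lambda nr)M_1\preceq(rT)^2M_1$. Summing the last display over $t$,
$$
\sum_{t=1}^n\log(1+U_t)\leq2d\log(rT)+2d\eta n=4d\lambda.
$$
Now $\min\{U_t,1\}\leq2\log(1+U_t)$. Also, $x_t$ is independent of Stage~1 and of $M_t$, so $U_t$ has the same distribution as $U(x,M_t)$. Therefore the random variable
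$$
Y=\sum_{t=1}^n\min\{U(x,M_t),1\}
$$
satisfies $\E[Y]\leq8d\lambda$.

Let $J=\{t\leq n:U(x,M_t)\leq1\}$ and $\calE'=\{|J|\geq n/2\}$. If $\calE'$ fails, then $Y>n/2$. By Markov's inequality, $\Pr[\calE']\geq1-16d\lambda/n$.

On $\calE'$, let $\overline M$ be the average of $M_t$ over $t\in J$. By (\ref{eq:average}), $V\succeq\eta|J|\overline M$. Monotonicity, homogeneity and convexity give
$$
U(x,V)\leq\frac{U(x,\overline M)}{\eta|J|}\leq\frac{1}{\eta|J|^2}\sum_{t\in J}U(x,M_t)\leq\frac{4Y}{\lambda n}.
$$
Taking expectations, $\E[U(x,V)\Ind_{\calE'}]\leq32d/n$.

\section{Proof of Lemma~\ref{lem:kl}}
\label{app:kl}

For (i), note that the list is a function of the latent utilities, and only the distribution of the utility of $b$ changes. Let $G$ have the noise density $f(g)=\exp(-g-e^{-g})$, so that $\E[e^{-G}]=1$. By the data processing inequality,
$$
\mathrm{KL}(Q\|Q')\leq\E\left[\log\frac{f(G)}{f(G-v_b)}\right]=e^{v_b}-1-v_b\leq v_b^2.
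$$

For (ii), recall that the list consists of at most $m$ successive choices. Given the earlier choices, the next one has probabilities $q_a\propto e^{u_a}$ under $Q$ and $q'_a\propto e^{u_a+v_a}$ under $Q'$, where $a$ ranges over the remaining entries. By Hoeffding's lemma,
$$
\mathrm{KL}(q\|q')=\log\sum_aq_ae^{v_a}-\sum_aq_av_a\leq\frac{h^2}{8}.
$$
The claim follows by the chain rule.

\section{Proof of Theorem~\ref{thm:repeat}}
\label{app:repeat}

Lemma~\ref{lem:kl}(ii) applies to a list with repetitions, by treating its entries as distinct actions. The second construction in the proof of Theorem~\ref{thm:lower} uses only this part of the lemma, and therefore gives the lower bound.

For the upper bound, we make two changes to the algorithm. In (\ref{eq:params}), we take $r=\lfloor(m+1)/2\rfloor\geq m/2$. In Stage~2, we redefine
$$
U(x,M)=r\max_{a,b\in\calC(x)}\|\phi(x,a)-\phi(x,b)\|_{M^{-1}}^2,
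$$
and we offer $r$ copies of a pair attaining this maximum. The $r$ outcomes are independent.

Lemma~\ref{lem:stage1} is unaffected. The proof of Lemma~\ref{lem:stage2} is also unchanged. Indeed, the new function $U$ is convex, nonincreasing and homogeneous of degree $-1$ in $M$, it satisfies $U(x_t,M_t)=\tr(M_t^{-1}A_t)$, and at most $r$ difference vectors are recorded per round.

The proof of Theorem~\ref{thm:upper} then applies up to (\ref{eq:loss}). The vectors $v_a$, $a\in\calC(x)$, now have diameter $\sqrt{U(x,H)/r}$. By Lemma~\ref{lem:subg}, the first maximum in (\ref{eq:loss}) has expectation at most $6\sqrt{U(x,H)p/r}$. Hence the conditional expectation of $\ell(x)\Ind_{\calE''}$ is at most $C\sqrt{U(x,V)p/r}$. The remaining steps give (\ref{eq:final}) with $p/r$ in place of $1+p/r$. Since $r\geq m/2$ and $\lambda\leq\log(KT)$, the upper bound follows.

\end{document}
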